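# A short proof of the uniform convergence rate of Bergman metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Zhou proved that the Bergman metrics of a polarized Kähler manifold converge in $C^{1,\alpha}$ at a rate depending only on the dimension, a sectional curvature bound and the volume of a unit ball. We give a short proof based on the Jacobi equation, Hörmander's estimate and the one-variable Cauchy formula. It also removes a logarithmic factor from Zhou's $C^{1,\alpha}$ estimate, and the resulting rate is optimal.

## 1. Introduction

Let $(M,g,J)$ be a complete Kähler manifold of complex dimension $n$, with Kähler form $\omega=g(J\cdot,\cdot)$. Let $(L,h)$ be a Hermitian holomorphic line bundle whose curvature satisfies $i\Theta=2\pi\omega$. We call such data *polarized*. The flat model is $\mathbb C^n$ with $h=e^{-\pi|z|^2}$.

Take an orthonormal basis of the $L^2$ holomorphic sections of $L^m$, represented by functions $F_\nu$ in a local holomorphic frame. The *Bergman metric* $g_m$ has Kähler form
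$$\omega_m=\frac{i}{2\pi m}\,\partial\bar\partial\log\sum_\nu|F_\nu|^2 .$$
Norms and covariant derivatives below are those of $g$.

**Theorem.** *Given $n\ge1$ and $K,v>0$, there are positive constants $m_0,C,r$, depending only on $n,K,v$, with the following property. Suppose that $|\sec|\le K$ on $M$ and $\operatorname{Vol}B_1(x_0)\ge v$.*

**(A)** *For $m\ge m_0$, $g_m$ is a Kähler metric on $B_1(x_0)$, and on this ball*
$$m\,|g_m-g|+\sqrt m\,|\nabla g_m|+|\mathrm{Rm}(g_m)|\le C .$$

**(B)** *There is a holomorphic chart $U\supset B_r(x_0)$ in which $C^{-1}g_{\mathbb C^n}\le g\le Cg_{\mathbb C^n}$ and*
$$\big\|(g_m)_{j\bar k}-g_{j\bar k}\big\|_{C^{1,\alpha}(U)}\le \frac{C}{1-\alpha}\,m^{(\alpha-1)/2}\qquad\text{for all }m\ge m_0,\ 0<\alpha<1 .$$

### Previous results

For a fixed compact manifold, Tian [Ti] proved that $g_m\to g$ in $C^2$, and Ruan [R] proved convergence in $C^\infty$. Catlin [Ca] and Zelditch [Ze] obtained the full expansion of the Bergman kernel. Other proofs are in [DLM, BBS, HKSX]. The constants in these works depend on higher derivatives of the metric.

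The uniform statement is due to Zhou [Zh], whose proof is the only one I know. His Theorem 1.1 is the bound on the first two terms in (A), and the bound on the third is essentially his Lemma 6.2. His Theorem 1.2 is (B) with right side $Cm^{(\alpha-1)/2}(\log m)^\alpha$, for $m$ beyond a threshold depending on $\alpha$. (He leaves the dependence on $n$ implicit.) Since $(1-\alpha)^{-1}\le(\log m)^\alpha$ for large $m$, the Theorem contains both of his main theorems.

Other work with few derivatives gives different conclusions. Wang [W] and Testorf [Te] give explicit bounds for the kernel on the diagonal. Błocki and Darvas [BD] bound Bergman metrics up to constant factors and deduce $C^{1,\alpha}$ convergence of the potentials.

### What is new

The main contribution is the proof. In addition, (B) has no logarithm and $m_0$ is independent of $\alpha$.

Zhou first builds uniform holomorphic charts, using a holomorphic version of Cheeger–Gromov theory and Schauder estimates. In such charts a curvature bound does not make $g$ uniformly Euclidean to second order. He compensates by estimating Fourier coefficients through second and fourth order ODEs, and then estimates inner products of peak sections case by case.

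None of these steps is needed here. In geodesic coordinates everything is Euclidean to second order, by the Jacobi equation. These coordinates are not holomorphic, but the error in the Cauchy–Riemann equation vanishes to second order at the centre. This is exactly enough for Cauchy's formula to recover two derivatives. The result is a single Gram matrix estimate, Proposition 4, which yields both (A) and the chart in (B).

Several ideas are borrowed. Gaussian sections corrected by Hörmander's estimate come from [Ti]. Non-holomorphic coordinates and radial trivializations are used in [Do, DLM]. The principle that an almost holomorphic, almost reproducing kernel is close to the Bergman kernel is used in [BBS]. Using sections of one fixed power to obtain coordinates is in the spirit of [DS].

### Results used without proof

We quote three classical facts. The last is needed only for (B).

**(I) Injectivity radius** ([CGT, §4], with Bishop–Gromov volume comparison). Under the hypotheses of the Theorem, $\operatorname{inj}\ge\iota$ on $B_2(x_0)$, where $\iota=\iota(n,K,v)>0$.

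**(H) Hörmander's estimate** ([De, Chapter VIII, §4], applied to $L\otimes K_M^{-1}$). Let $M$ be complete Kähler with $i\Theta+\mathrm{Ric}(\omega)\ge\omega$. Let $\Pi$ be the orthogonal projection onto the $L^2$ holomorphic sections of $L$. Then every smooth compactly supported section satisfies $\|\sigma-\Pi\sigma\|_{L^2}\le C\|\bar\partial\sigma\|_{L^2}$, with an absolute constant $C$.

**(P) The Euclidean Poisson equation** ([GT, Theorem 3.9]). Let $T$ be smooth on a closed ball $\bar B_t(p)\subset\mathbb R^{2n}$, and let $\tau=|q-p|/t\in(0,\frac12]$. Then
$$|DT(q)-DT(p)|\le C(n)\big(t^{-1}\sup|T|+t\sup|\Delta T|\big)\,\tau\,(1+|\log\tau|).$$

## 2. Two elementary lemmas

Replacing $(g,L,h)$ by $(mg,L^m,h^m)$ gives polarized data with curvature of order $1/m$. So in Sections 2–4 we consider polarized data with
$$|\sec|\le\varepsilon=R^{-2},\qquad \varepsilon\le\varepsilon_0,$$
where $\varepsilon_0=\varepsilon_0(n)<1$ is sufficiently small, and we use only the first power of $L$. In these sections $C$ and the constants in $O(\cdot)$ depend only on $n$.

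Suppose $\operatorname{inj}(x)>R$. Identify $T_xM$ unitarily with $\mathbb C^n$, and use $z=\exp_x^{-1}$ as coordinates on $\bar B_R(x)$. We write $g_0,J_0,\omega_0,dV_0,\bar\partial_0$ for the Euclidean objects in these coordinates. Let $\xi$ be a unit frame of $L$ that is parallel along the geodesics from $x$, and put
$$E=e^{-\pi|z|^2/2}\,\xi .$$

**Lemma 1.** *On $|z|\le R$ the metrics $g$ and $g_0$ are uniformly equivalent, and $dV=(1+O(\varepsilon|z|^2))\,dV_0$. Every smooth local section $s=fE$ satisfies*
$$\nabla s=\Big(df-\pi f\sum_j\bar z_j\,dz_j+O(\varepsilon|z|^3)f\Big)\otimes E, \tag{1}$$
$$|\bar\partial s-\bar\partial_0f\otimes E|\le C\varepsilon|z|^2\big(|\nabla s|+|z|\,|s|\big). \tag{2}$$

*Proof.* Write the Jacobi field $Y(t)=(d\exp_x)_{tz}(tX)$, $0\le t\le1$, in a parallel frame. Then $Y(0)=0$, $Y'(0)=X$ and $|Y''|\le\varepsilon|z|^2|Y|$. With $S=\sup_t|Y(t)|/t$, two integrations give
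$$|Y(t)-tX|\le\tfrac16\varepsilon|z|^2St^3 .$$
Since $\varepsilon|z|^2\le1$, it follows that $S\le\frac65|X|$. If $P_z$ denotes radial parallel transport, we get
$$\|P_z^{-1}(d\exp_x)_z-I\|\le\tfrac15\varepsilon|z|^2\le\tfrac15 . \tag{3}$$
The tensors $g,J,\omega,dV$ are parallel. By (3) they differ from $g_0,J_0,\omega_0,dV_0$ by $O(\varepsilon|z|^2)$, and $g$ is uniformly equivalent to $g_0$.

Write $\nabla\xi=A\otimes\xi$. The form $A$ vanishes on radial vectors, and $dA=-2\pi i\omega$. The homotopy formula of the Poincaré lemma gives $A_z(X)=-2\pi i\int_0^1t\,\omega_{tz}(z,X)\,dt$. Hence
$$A=\frac\pi2\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j)+O(\varepsilon|z|^3),$$
which proves (1).

The $(0,1)$-part of $\nabla s$ with respect to $J$ is $\bar\partial s$. By (1), its $(0,1)$-part with respect to $J_0$ is $(\bar\partial_0f+O(\varepsilon|z|^3)f)\otimes E$. The two differ by at most $C|J-J_0|\,|\nabla s|$, which proves (2). ∎

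Let $\operatorname{av}_t$ denote the mean over the Euclidean sphere $|z|=t$. For a multi-index $a$, put $\partial^a=\partial^{|a|}/\partial z^a$.

**Lemma 2.** *Let $f$ be smooth on $\{|z|\le t\}\subset\mathbb C^n$, with $|\bar\partial_0f|\le\delta|z|^2$. Then the quadratic Taylor polynomial of $f$ at $0$ is holomorphic, and for $|a|\le2$,*
$$\Big|\operatorname{av}_t(f\bar z^a)-\frac{\partial^af(0)}{a!}\operatorname{av}_t|z^a|^2\Big|\le C\delta\,t^{3+|a|}. \tag{4}$$

*Proof.* Let $Q$ be the Taylor polynomial. Then $\bar\partial_0Q$ is the linear Taylor polynomial of $\bar\partial_0f$, which is zero. Distinct holomorphic monomials are orthogonal on spheres, so the left side of (4) equals $|\operatorname{av}_t((f-Q)\bar z^a)|$.

Fix $z$ with $|z|=t$, and put $G(\zeta)=(f-Q)(\zeta z)$ for $\zeta$ in the closed unit disc. Then $|\partial G/\partial\bar\zeta|\le C\delta t^3|\zeta|^2$. Also $G\zeta^{-|a|-1}$ is bounded, so Stokes' formula on the punctured disc has no contribution from $0$:
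$$\Big|\frac1{2\pi}\int_0^{2\pi}G(e^{i\theta})e^{-i|a|\theta}\,d\theta\Big|
=\Big|\frac1\pi\int_{|\zeta|<1}\frac{\partial G}{\partial\bar\zeta}\,\frac{dV_0(\zeta)}{\zeta^{|a|+1}}\Big|\le C\delta t^3 .$$
The last step uses that $|\zeta|^{1-|a|}$ is integrable for $|a|\le2$. Multiply the circle integral by $\bar z^a$ and average over $|z|=t$. By invariance under $z\mapsto e^{i\theta}z$, the result is $\operatorname{av}_t((f-Q)\bar z^a)$. This proves (4). ∎

## 3. The 2-jets of holomorphic sections

Let $\mathcal H$ be the Hilbert space of $L^2$ holomorphic sections of $L$. For sections, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the $L^2$ norm and inner product. The following bound is standard, but it follows quickly from the two lemmas.

**Lemma 3.** *If $\operatorname{inj}>R$ on $\bar B_1(x)$, then $|s(x)|+|\nabla s(x)|\le C\|s\|$ for all $s\in\mathcal H$.*

*Proof.* Put $u=|s|+|\nabla s|$, and assume $u(x)>0$. Let $y$ maximize $(1-d(x,\cdot))^{n+1}u$ on $\bar B_1(x)$, and put $\ell=\frac12(1-d(x,y))$. Then
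$$u(x)\le(2\ell)^{n+1}u(y),\qquad u\le2^{n+1}u(y)\ \text{ on }\bar B_\ell(y).$$
Write $s=fE$ in the coordinates and frame centred at $y$. By (2), $|\bar\partial_0f|\le C\varepsilon u(y)|z|^2$ for $|z|\le\ell$. Since $\int_{|z|\le\ell}|f|^2dV_0\le C\|s\|^2$, some $t\in[\ell/2,\ell]$ has $\operatorname{av}_t|f|\le C\ell^{-n}\|s\|$.

Now use (1) at $z=0$ and then (4), noting that $\operatorname{av}_t|z^a|^2$ is a positive constant times $t^{2|a|}$:
$$u(y)\le C\sum_{|a|\le1}|\partial^af(0)|\le C\ell^{-n-1}\|s\|+C\varepsilon u(y).$$
For small $\varepsilon_0$ the last term can be absorbed on the left. Hence $u(x)\le(2\ell)^{n+1}u(y)\le C\|s\|$. ∎

Call $x$ *good* if $\operatorname{inj}>R$ on $\bar B_{2R}(x)$. In that case Lemma 3 applies at every point of $\bar B_R(x)$.

**Proposition 4.** *Let $x$ be good, and use the coordinates and frame centred at $x$. There are sections $\kappa_a\in\mathcal H$, $|a|\le2$, such that*
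$$\partial^af(0)=\langle s,\kappa_a\rangle\qquad\text{for all }s=fE\in\mathcal H .$$
*They satisfy*
$$\langle\kappa_a,\kappa_b\rangle=\pi^{|a|}a!\,\delta_{ab}+O(\varepsilon). \tag{5}$$

*Proof.* Let $0\le\chi\le1$ be a smooth radial cutoff, supported in $|z|<R$ and equal to $1$ on $|z|\le R/2$, with $|d\chi|\le C/R$. On all of $\mathbb C^n$ we have
$$1-\chi\le4\varepsilon|z|^2,\qquad |d\chi|\le C\varepsilon|z| .$$
Put $\sigma_a=\chi\,(\pi z)^aE$, extended by zero. We shall show that $\kappa_a$ is close to $\sigma_a$.

*Step 1: the $\sigma_a$ are almost orthogonal.* Recall that $\int_{\mathbb C^n}z^a\bar z^be^{-\pi|z|^2}dV_0=\pi^{-|a|}a!\,\delta_{ab}$. Since $\chi^2dV=(1+O(\varepsilon|z|^2))\,dV_0$,
$$\langle\sigma_a,\sigma_b\rangle=\pi^{|a|}a!\,\delta_{ab}+O(\varepsilon). \tag{6}$$

*Step 2: they are almost holomorphic.* By (1), $|\sigma_a|+|\nabla\sigma_a|\le C(1+|z|)^3e^{-\pi|z|^2/2}$. Since $\bar\partial_0(\chi z^a)=z^a\bar\partial_0\chi$, inequality (2) gives
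$$|\bar\partial\sigma_a|\le C\varepsilon(1+|z|)^6e^{-\pi|z|^2/2}.$$
Moreover $i\Theta+\mathrm{Ric}(\omega)\ge(2\pi-2n\varepsilon)\omega\ge\omega$. So (H) gives
$$\|\sigma_a-\Pi\sigma_a\|\le C\varepsilon. \tag{7}$$

*Step 3: they almost reproduce derivatives.* Let $s=fE\in\mathcal H$ with $\|s\|=1$. By Lemma 3, $|s|+|\nabla s|\le C$ on $|z|\le R$. By (2), Lemma 2 applies for each $t\le R$ with
$$\delta=C\varepsilon(1+t)e^{\pi t^2/2}.$$
Multiply (4) by $\pi^{|a|}\chi e^{-\pi t^2}$ and integrate in polar coordinates. The Gaussian dominates the growth of $\delta$, so
$$\int\chi f\,(\pi\bar z)^ae^{-\pi|z|^2}dV_0=\partial^af(0)\cdot\frac{\pi^{|a|}}{a!}\int\chi\,|z^a|^2e^{-\pi|z|^2}dV_0+O(\varepsilon).$$
Because $|f|\le Ce^{\pi|z|^2/2}$, replacing $dV_0$ by $dV$ changes the left side by $O(\varepsilon)$. It then becomes $\langle s,\sigma_a\rangle$, which is $O(1)$ by (6). On the right, the coefficient of $\partial^af(0)$ is $1+O(\varepsilon)$. Therefore
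$$\partial^af(0)=\langle s,\sigma_a\rangle+O(\varepsilon)=\langle s,\Pi\sigma_a\rangle+O(\varepsilon).$$

Thus $s\mapsto\partial^af(0)$ is a bounded functional on $\mathcal H$, and its Riesz representative $\kappa_a$ satisfies $\|\kappa_a-\Pi\sigma_a\|\le C\varepsilon$. By (7), $\|\kappa_a-\sigma_a\|\le C\varepsilon$. Now (5) follows from (6). ∎

## 4. The metric and the chart

Recall that the curvature of any Kähler metric $\gamma$ is given in holomorphic coordinates by
$$\mathrm{Rm}(\gamma)_{j\bar kp\bar q}=-\partial_p\partial_{\bar q}\gamma_{j\bar k}+\sum_{\mu,\nu}\gamma^{\mu\bar\nu}\,\partial_p\gamma_{j\bar\nu}\,\partial_{\bar q}\gamma_{\mu\bar k}. \tag{8}$$

**Corollary 5.** *Near a good point $x$, the Bergman metric $\gamma=g_1$ is defined and positive, and*
$$|\gamma-g|+|\nabla\gamma|+|\mathrm{Rm}(\gamma)|\le C\varepsilon\quad\text{at }x .$$

*Proof.* This is a computation at one point, so the neighbourhoods below may be arbitrarily small.

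Since $g$ is Kähler, there are holomorphic coordinates $w$ centred at $x$, with $dw=dz$ at $x$, whose Christoffel symbols vanish at $x$. The Christoffel symbols of the coordinates $z$ also vanish there, so $w$ and $z$ have the same 2-jet at $x$.

Let $qE$ be any local holomorphic frame. By (2) and Lemma 2, the quadratic Taylor polynomial $Q$ of $q$ is holomorphic. Hence $E'=qE/Q(w)$ is a holomorphic frame with the same 2-jet as $E$. Consequently, if $s=fE=F(w)E'\in\mathcal H$, then
$$\partial_w^aF(0)=\partial^af(0)=\langle s,\kappa_a\rangle\qquad(|a|\le2).$$

Let $s_\nu=F_\nu E'$ be an orthonormal basis of $\mathcal H$, and put $\Phi=\sum_\nu|F_\nu|^2$. As usual, the sum converges locally uniformly with all derivatives. By Parseval's identity and (5),
$$\partial_w^a\bar\partial_w^b\Phi(0)=\langle\kappa_b,\kappa_a\rangle=\partial_w^a\bar\partial_w^b\,e^{\pi|w|^2}\big|_{w=0}+O(\varepsilon)\qquad(|a|,|b|\le2). \tag{9}$$
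In particular $\Phi(0)=1+O(\varepsilon)$.

For $1\le|a|,|b|\le2$, the derivative $\partial_w^a\bar\partial_w^b\log\Phi(0)$ is a universal polynomial in $1/\Phi(0)$ and the quantities in (9). It therefore agrees with the same derivative of $\pi|w|^2$ up to $O(\varepsilon)$. Since $\gamma_{j\bar k}=\frac1{2\pi}\partial_j\partial_{\bar k}\log\Phi$ and $g_{j\bar k}(x)=\frac12\delta_{jk}$, at $x$ we obtain
$$\gamma_{j\bar k}-g_{j\bar k}=O(\varepsilon),\qquad\partial_p\gamma_{j\bar k}=O(\varepsilon),\qquad\partial_p\partial_{\bar q}\gamma_{j\bar k}=O(\varepsilon). \tag{10}$$
The Christoffel symbols of $g$ vanish at $x$, so (10) and (8) finish the proof. ∎

**Corollary 6.** *Suppose that every point of $B_1(x)$ is good. There is $\rho=\rho(n)\in(0,1)$ and a holomorphic chart $w:B_\rho(x)\to\mathbb C^n$ such that:*

- *$|w|\le\frac32d(x,\cdot)$, and the image of $w$ contains the ball $\{|w|<\rho/2\}$;*
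- *in this chart, $C^{-1}g_{\mathbb C^n}\le g\le Cg_{\mathbb C^n}$ and the Christoffel symbols of $g$ are bounded by $C$.*

*Proof.* Apply Proposition 4 at $x$. Put $s_0=\kappa_0$ and $s_j=\kappa_{e_j}/\pi$, where $e_1,\dots,e_n$ are the unit multi-indices. By (5), these sections have bounded norm, and their 1-jets at $x$ are those of $E,z_1E,\dots,z_nE$ up to $O(\varepsilon)$. By the gradient bound in Lemma 3, $|s_0|\ge\frac12$ on $B_\rho(x)$ for some $\rho=\rho(n)\in(0,1)$. On this ball define the holomorphic functions
$$w_j=s_j/s_0-(s_j/s_0)(x).$$
Then $dw=dz+O(\varepsilon)$ at $x$.

We claim that $|\nabla dw_j|\le C$ on $B_\rho(x)$. Given $y$ in this ball, write $s_k=f_kE$, $0\le k\le n$, in the coordinates and frame centred at $y$. The quadratic Taylor polynomials of the $f_k$ are holomorphic by Lemma 2. Their coefficients are bounded by Proposition 4 applied at $y$. Since $|f_0(0)|\ge\frac12$, the Hessian of $f_j/f_0$ at $0$ is bounded. In geodesic coordinates this Hessian is $\nabla dw_j(y)$, which proves the claim.

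Integrating the claim along geodesics from $x$ and using (3), we get
$$d(w\circ\exp_x)_z=I+O(\varepsilon+|z|).$$
If $\varepsilon_0$ and $\rho$ are small enough, $w\circ\exp_x-\mathrm{id}$ is therefore $\frac12$-Lipschitz on $|z|<\rho$. Hence $w$ is a chart, $|w|\le\frac32|z|$, and $g$ is uniformly equivalent to $g_{\mathbb C^n}$ in it. By the contraction principle its image contains $\{|w|<\rho/2\}$. Finally, the Christoffel symbols in this chart are the components of the tensors $-\nabla dw_j$, so they are bounded. ∎

## 5. Proof of the Theorem

We return to the original data. From now on, constants depend on $n,K,v$. With $\iota$ from (I), put
$$c=\min\{\tfrac12,\ \tfrac\iota2,\ K^{-1/2}\},\qquad R=c\sqrt m,\qquad\varepsilon=\frac1{c^2m}.$$
Choose an integer $m_0$ such that $\varepsilon\le\varepsilon_0$ for $m\ge m_0$. The data $(mg,L^m,h^m)$ then satisfy the assumptions of Sections 2–4. Every point of the $g$-ball $B_1(x_0)$ is good for them, because $2c\le1$ and $c<\iota$.

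**Proof of (A).** The first Bergman metric of the rescaled data is $\gamma=mg_m$. Expressed in terms of $g$, Corollary 5 says that on $B_1(x_0)$
$$|g_m-g|+m^{-1/2}|\nabla g_m|+m^{-1}|\mathrm{Rm}(g_m)|\le C(n)\,\varepsilon\le C/m .$$
This is (A). Since $\varepsilon_0$ is small, we also have $g_m\ge g/2$ there.

**Proof of (B).** Apply Corollary 6 once, at $x_0$, with $m=m_0$. In the resulting chart put
$$\Omega=\{|w|<\rho/2\},\qquad U=\{|w|<\rho/4\}.$$
Then $B_r(x_0)\subset U\subset\Omega\subset B_1(x_0)$ with $r=\rho/(6\sqrt{m_0})$. On $\Omega$, the metric $g$ is uniformly equivalent to $g_{\mathbb C^n}$ and has bounded Christoffel symbols. Its coefficients therefore have bounded first derivatives.

Now let $m\ge m_0$ be arbitrary, and put $T=(g_m)_{j\bar k}-g_{j\bar k}$. With $D$ and $\Delta$ the Euclidean gradient and Laplacian, on $\Omega$ we have
$$|T|\le Cm^{-1},\qquad|DT|\le Cm^{-1/2},\qquad|\Delta T|\le C. \tag{11}$$
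The first two bounds follow from (A) and the bound on the Christoffel symbols. For the third, apply (8) to $g$ and to $g_m$. Each has bounded curvature, bounded inverse and bounded first derivatives, so every $\partial_p\partial_{\bar q}T$ is bounded.

Put $t=\rho/(4\sqrt m)$. For distinct $p,q\in U$, let $\tau=|p-q|/t$, and note that $\bar B_t(p)\subset\Omega$. By (P) and (11),
$$|DT(p)-DT(q)|\le Cm^{-1/2}\cdot\begin{cases}\tau(1+|\log\tau|),&\tau\le\frac12,\\[2pt] 1,&\tau>\frac12.\end{cases}$$
For $\tau\le1$ we have $(1-\alpha)(1+|\log\tau|)\le e^{(1-\alpha)|\log\tau|}=\tau^{\alpha-1}$. So in both cases
$$|DT(p)-DT(q)|\le\frac{C}{1-\alpha}\,m^{-1/2}\tau^\alpha\le\frac{C}{1-\alpha}\,m^{(\alpha-1)/2}|p-q|^\alpha .$$
Together with (11), this proves (B). ∎

## 6. The rate in (B) is optimal

This section is not needed for the Theorem. Zhou [Zh, Example 7.4] showed that the gradient rate in (A) is sharp. For (B) we use an oscillating potential similar to that of his Example 7.5.

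On $M=\mathbb C$ take the trivial bundle with
$$h=\exp\big(-\pi|z|^2+4\pi\lambda^{-4}\sin(\lambda\operatorname{Re}z)\big),\qquad\text{so that}\qquad g_{1\bar1}=\tfrac12\big(1+\lambda^{-2}\sin(\lambda\operatorname{Re}z)\big).$$
The hypotheses of the Theorem hold with $K$ and $v$ independent of $\lambda\ge2$.

Take $\lambda=N\sqrt m$ with $N\ge2$. In the coordinate $w=\sqrt m\,z$,
$$m\,h^m\,dV=\big(1+O(N^{-2}m^{-1})\big)\,e^{-\pi|w|^2}dV_0(w),$$
with an absolute implied constant. The corresponding norms on entire functions, and hence the dual norms, agree up to a factor of the same form. By polarization, (9) and therefore (10) hold at $0$ with $\varepsilon$ replaced by $N^{-2}m^{-1}$. In the coordinate $z$ this gives
$$|D(g_m)_{1\bar1}(0)|\le CN^{-2}m^{-1/2},\qquad\text{whereas}\qquad|Dg_{1\bar1}(0)|=\tfrac12N^{-1}m^{-1/2}.$$

Fix $N$ large. Then $T=(g_m)_{1\bar1}-g_{1\bar1}$ satisfies $|DT(0)|\ge(4N)^{-1}m^{-1/2}$, while $|T|\le C/m$ by (A). On the disc of radius $t$, Taylor's formula gives
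$$t\,|DT(0)|\le2\sup|T|+t^{1+\alpha}[DT]_\alpha ,$$
where $[\,\cdot\,]_\alpha$ is the Hölder seminorm. Taking $t$ to be a large fixed multiple of $m^{-1/2}$ yields $[DT]_\alpha\ge c'\,m^{(\alpha-1)/2}$, with $c'>0$ independent of $m$. So the power of $m$ in (B) cannot be improved.
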